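\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\bs}{\mathbf s}
\numberwithin{equation}{section}

\begin{document}

\title[Continued fractions and Hecke operators]{Continued fractions and the spectral theorem for Hecke operators for $PGL_2$ on $\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the spectral theorem of Etingof, Frenkel and Kazhdan for Hecke operators for $PGL_2$ on $\PP^1$ with parabolic points over a local field. Compactness of the operators and simplicity of the leading eigenvalue both come from one Vandermonde determinant. As an application, we show that over $\C$ the spectrum is simple and consists of all real opers.
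\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The analytic Langlands correspondence of Etingof, Frenkel and Kazhdan (\cite{EFK1,EFK2}) is a spectral problem for Hecke operators $H_x$. These act on square integrable half-densities on the moduli space of $G$-bundles on a curve over a local field $F$. The case of $G=PGL_2$ and $\PP^1$ with $m+2$ parabolic points was worked out in \cite{EFK3}. There the $H_x$ are shown to form a norm-continuous family of commuting compact self-adjoint operators. The main result for general $F$ (\cite{EFK3}, Theorem 3.17) decomposes the Hilbert space into finite dimensional joint eigenspaces, gives the asymptotics of the eigenvalues, and singles out a simple leading eigenvalue. The purpose of this paper is to prove all these statements by elementary means (Theorem \ref{main}).

The hard part is compactness. We know of two proofs, and both pass to a power of $H_x$. In \cite{EFK3} this power is written as the action of an $L^1$-function on $PGL_2(F)^{m-1}$, and Harish-Chandra's trace class theorem is applied. This requires a certain curve to generate $PGL_2^{m-1}$, which was later verified over $\C$ by Klyuev and Wang, using Lie algebra computations and Goursat's lemma (\cite{KW}, Subsection 3.5). Recently Polishchuk (\cite{P}) proved compactness in arbitrary genus. His argument uses variation of GIT quotients, Heinloth's uniformization theorem, and integrability estimates of Glazer, Hendel and Sodin for direct images of measures.

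From \cite{EFK3} we keep the idea of taking a power, and the presentation of $H_x$ as an integral of unitary operators. Our new observation is that an iterated Hecke modification is a continued fraction whose Jacobian degenerates to the Vandermonde determinant of the parabolic points. This takes the place of the group theory and of uniformization. Dini's theorem then takes the place of Harish-Chandra's theorem and of the integrability estimates. The same determinant also gives the strict positivity of a power of $H_x$, which is needed for the leading eigenvalue and is stated in \cite{EFK3} without proof. We assume no result of the papers just cited.

The paper is organized as follows. Section \ref{prelim} recalls the definitions. In Subsections \ref{formula} and \ref{bounded} we compute $H_x$ in a form which makes self-adjointness evident, and check boundedness and commutativity. The continued fraction appears in Subsection \ref{cf}. It is applied to compactness in Subsection \ref{compact} and to the leading eigenvalue in Subsection \ref{leading}. Subsections \ref{asympt} and \ref{spectral} complete the proof.

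Section \ref{complex} is an application to $F=\C$. We show that the spectrum is simple and is in bijection with the set of real opers. This contains parts (i) and (iii) of \cite{EFK3}, Theorem 4.15; surjectivity is proved in \cite{EFK3} for $4$ and $5$ points. The other parts of that theorem concern the Gaudin equations, which we do not treat. We follow Ambrosino and Teschner (\cite{AT}), who obtained the bijection for twisted Hecke operators, with the untwisted case excluded. The longest step of their proof is replaced here by an orthogonality relation.

\section{Preliminaries}\label{prelim}

\subsection{The Hilbert space}
Let $F$ be a local field with normalized absolute value $\norm{\cdot}$. We scale the Haar measure $ds$ so that $\int_{1\le\norm{s}<R}ds/\norm{s}=\log R$ for $R\ge 1$ in $\norm{F^\times}$. Let $X=\PP^1$ have coordinate $t$ and distinct parabolic points $t_0,\dots,t_m\in F$, $t_{m+1}=\infty$, where $m\ge2$. We choose $t$ so that $t_0=0$, $t_1=1$. The letter $x$ denotes a point of $F\setminus\{t_0,\dots,t_m\}$.

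A quasiparabolic $PGL_2$-bundle is a rank $2$ bundle with a line in the fiber at each $t_i$, taken up to twisting by line bundles. Their moduli space has two components, of even and odd degree. As in \cite{EFK3}, we identify them by the Hecke modification at $\infty$ along the parabolic line. A generic even bundle is trivial, and its parabolic lines can be taken to be $y_0,\dots,y_m,\infty\in\PP^1$. The vector $y=(y_0,\dots,y_m)$ is unique up to $y\mapsto\lambda y+c$. Here and below, operations on vectors are performed coordinatewise.

Thus the space $\HH$ of square integrable half-densities consists of measurable functions $\psi$ on $F^{m+1}$ such that
$$
\psi(\lambda y+c)=\norm{\lambda}^{-\frac m2}\psi(y),\qquad
\norm{\psi}^2:=\int_{F^{m-1}}|\psi(0,1,y_2,\dots,y_m)|^2dy_2\cdots dy_m<\infty .
$$
If $y_0\ne y_1$, put $[y]:=(y-y_0)/(y_1-y_0)$. Dropping the entries $0,1$, we view $[y]$ as a point of the compact manifold $Y:=\PP^1(F)^{m-1}$. Then $\HH$ is also the space of square integrable half-densities on $Y$.

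\subsection{The definition of Hecke operators}
The {\bf Hecke correspondence} $Z$ at $x$ parametrizes inclusions $E\subset E'$ whose quotient has length one and is supported at $x$. Let $\pi_1,\pi_2$ be its projections to the moduli space, and let $\ell,\ell'$ be the kernel and the image of $E_x\to E_x'$. The tangent lines to the fibers of $\pi_1,\pi_2$ are
$$
T_1={\rm Hom}(\ell,E_x/\ell),\qquad T_2={\rm Hom}(\ell',E'_x/\ell').
$$
The inclusion and its $t$-derivative at $x$ give isomorphisms $E_x/\ell\cong\ell'$ and $\ell\cong E_x'/\ell'$, and hence a perfect pairing of $T_1$ with $T_2$. The canonical bundles satisfy $\pi_j^*K=K_Z\otimes T_j$, so $\pi_1^*K\otimes\pi_2^*K\cong K_Z^{\otimes2}$. The {\bf Hecke operator} of \cite{EFK2} is defined by
$$
(H_x\psi,\eta)=\int_{Z(F)}\pi_2^*\psi\cdot\pi_1^*\overline\eta .
$$
For now we take $\psi,\eta\ge0$, so that all integrals make sense in $[0,\infty]$. Proposition \ref{bdd} will remove this restriction.

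\section{Hecke operators over a local field}

\subsection{A symmetric formula}\label{formula}
Set
$$
a:=(t_0-x,\dots,t_m-x),\qquad
w_x:=\begin{pmatrix}0&t-x\\1&0\end{pmatrix},\qquad
n_s:=\begin{pmatrix}1&-s\\0&1\end{pmatrix}.
$$
Let $\omega(u)$ be the contraction of $du_0\cdots du_m$ with the Euler vector field. Then $d^\times u:=\norm{\omega(u)/(u_0\cdots u_m)}$ is a Haar measure on $\mathbb T:=(F^\times)^{m+1}/F^\times$.

\begin{proposition}\label{form} We have
\begin{gather}
(H_x\psi,\eta)=\norm{a_0\cdots a_m}^{\frac12}\int_{\mathbb T}\psi(a/u)\,\overline{\eta(u)}\,d^\times u,\label{sym}\\
(H_x\psi)(y)=\int_F\psi\Big(\frac a{y-s}\Big)\prod_{i=0}^m\frac{\norm{a_i}^{1/2}}{\norm{y_i-s}}\,ds.\label{hecke}
\end{gather}
\end{proposition}

Formula \eqref{hecke} agrees with \cite{EFK3}, Proposition 3.9.

\begin{proof}
View $w_xn_s$ as a map $\mathcal O^{2}\to\mathcal O(1)^{2}$. Its determinant has simple zeros at $x$ and $\infty$. At $x$ it kills the line $s$, and at $\infty$ its kernel and image are both the line $\infty$. So it is the modification at $x$ along $s$, followed by our identification of the two components. It sends $y$ to $v:=a/u$, where $u:=y-s$. Hence, up to null sets, $Z(F)=\mathbb T$ with $\pi_1=[u]$ and $\pi_2=[v]$.

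In the frames where the parabolic lines are $u$ and $v$, the map is $w_x$ and $\ell=\ell'=0\in\PP^1$. At $t=x$ the matrix $w_x$ sends $e_1$ to $e_2$, and its derivative sends $e_2$ to $e_1$. So the coordinate vectors $-\sum\partial/\partial u_i$ of $T_1$ and $-\sum\partial/\partial v_i$ of $T_2$ pair to $1$.

On the slice $y_0=0$, $y_1=1$ we have $\omega(u)=\pm ds\,dy_2\cdots dy_m$. Thus the first vector turns $\pi_1^*\eta$ into the half-density $\eta(u)\norm{\omega(u)}^{1/2}$ on $Z(F)$. Likewise, the second turns $\pi_2^*\psi$ into $\psi(v)\norm{\omega(v)}^{1/2}$. Since $u_iv_i=a_i$ and $d^\times v=d^\times u$, we get \eqref{sym}. Computing \eqref{sym} on the same slice gives \eqref{hecke}.
\end{proof}

\subsection{Boundedness and commutativity}\label{bounded}
For $s\ne0,1,x$ define $g_{s,x}\in PGL_2(F)^{m-1}$ and a measure $\nu_x$ on $F$ by
$$
(g_{s,x}y)_i=\frac{(t_is-xy_i)(s-1)}{(s-y_i)(s-x)}\quad(2\le i\le m),\qquad
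d\nu_x(s)=\norm{\frac{x(x-1)}{s(s-1)(s-x)}}^{\frac12}ds .
$$
Let $U_{s,x}$ be the unitary operator on $\HH$ which pulls back half-densities along $g_{s,x}:Y\to Y$. The measure $\nu_x$ is finite. It depends continuously on $x$ in the $L^1$-norm, by continuity of translations near $s=x$ and dominated convergence elsewhere.

\begin{proposition}\label{bdd}
The operators $H_x$ are bounded, self-adjoint and commute with each other. Moreover,
\begin{equation}\label{unitary}
H_x=\int_FU_{s,x}\,d\nu_x(s).
\end{equation}
\end{proposition}

\begin{proof}
Let $y_0=0$, $y_1=1$ and $v=a/(y-s)$. Then
$$
\delta:=v_1-v_0=\frac{s-x}{s(1-s)},\qquad [v]=g_{s,x}y,\qquad
\frac{\partial (g_{s,x}y)_i}{\partial y_i}=-\frac{a_i}{\delta\,(y_i-s)^2}.
$$
Substituting $\psi(v)=\norm\delta^{-m/2}\psi([v])$ in \eqref{hecke} gives \eqref{unitary}. Hence $\norm{H_x}\le\nu_x(F)$. The substitution $u\mapsto a/u$ in \eqref{sym} shows that $H_x$ is self-adjoint.

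Let a matrix $g(t)$ act on $y_i$ by the M\"obius transformation $g(t_i)$, and write $\psi|g$ for the pullback of $\psi$ as a half-density on $F^{m+1}$. Then $\psi|n_c=\psi$, and \eqref{hecke} reads $H_x\psi=\int\psi|w_xn_s\,ds$. For $s\ne0$ and $c=(x-x')/s$ we have
$$
w_{x'}n_sw_x=\begin{pmatrix}t-x'&0\\-s&t-x\end{pmatrix}=n_c\,w_xn_sw_{x'}\,n_{-c}.
$$
So for $\psi\ge0$, and hence for all $\psi$,
$$
H_xH_{x'}\psi=\iint\psi|w_{x'}n_sw_xn_r\,dr\,ds=\iint\psi|w_xn_sw_{x'}n_{r-c}\,dr\,ds=H_{x'}H_x\psi .
$$
\end{proof}

\subsection{Iterated modifications and continued fractions}\label{cf}
For $y\in F^{m+1}$ and $\bs=(s_0,\dots,s_m)$ put
$$
u^{(0)}:=y-s_0,\qquad u^{(j)}:=\frac a{u^{(j-1)}}-s_j,\qquad \Phi_y(\bs):=u^{(m)}.
$$
The coordinates of $\Phi_y(\bs)$ are continued fractions of the kind used in Thiele's interpolation formula (\cite{Th}), with all nodes equal to $x$.

\begin{lemma}\label{key}
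There is a nonempty open set $W\subset F^{m+1}$ with the following property. For every $y\in F^{m+1}$, the rational map $\Phi_y$ restricts to an analytic isomorphism of some open set onto $\lambda W$, for some $\lambda\in F^\times$.
\end{lemma}

\begin{proof}
By the chain rule, the $j$-th column of the Jacobian matrix is
$$
\frac{\partial\Phi_y}{\partial s_j}=-\prod_{l=j}^{m-1}\frac{-a}{(u^{(l)})^2}.
$$
Take $y=0$ and $s_0=\dots=s_m=s$, and let $s\to\infty$. Then $u^{(l)}_i/s\to-1$, so the $j$-th column multiplied by $-(-s^2)^{m-j}$ tends to $a^{m-j}$. The limiting determinant is
$$
\det(a_i^{m-j})_{0\le i,j\le m}=\prod_{i<j}(t_i-t_j)\ne0 .
$$
So the Jacobian of $\Phi_0$ is nonzero at some point. The inverse function theorem, applied to $(y,\bs)\mapsto(y,\Phi_y(\bs))$, gives a set $W$ which works with $\lambda=1$ for all $y$ near $0$.

Any $y$ can be brought near $0$ by a dilation. It remains to note that multiplying $y$ by $\lambda$ and each $s_j$ by $\lambda^{(-1)^j}$ multiplies $u^{(j)}$ by $\lambda^{(-1)^j}$.
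\end{proof}

\begin{corollary}\label{subm}
Let $n>m$. For every $y\in Y$, the map
$$
\Gamma_{x,y}(r_1,\dots,r_n):=g_{r_n,x}\cdots g_{r_1,x}\,y\in Y
$$
is a submersion at almost every point of $F^n$.
\end{corollary}

\begin{proof}
The map is rational, so it is enough to find one such point. For generic $r$ all coordinates of $g_{r,x}y$ are finite. Freezing the first $n-m$ variables, we are reduced to the case of $m$ variables and a finite $y=(0,1,y_2,\dots,y_m)$.

The rational functions $u^{(j)}_0-u^{(j)}_1$ of $\bs$ are nonzero. Indeed, for $j=0$ we get $-1$, and for $j>0$ the function is asymptotic to $1/s_{j-1}$ as $s_{j-1}\to\infty$. Put $r_j:=u_0^{(j-1)}/(u_0^{(j-1)}-u_1^{(j-1)})$. Then $[u^{(j-1)}]-r_j$ is proportional to $u^{(j-1)}$, so $[u^{(j)}]=g_{r_j,x}[u^{(j-1)}]$. Hence
$$
[\Phi_y(\bs)]=\Gamma_{x,y}(r_1(\bs),\dots,r_m(\bs)).
$$
By Lemma \ref{key}, the left side is a submersion at a generic $\bs$. So $\Gamma_{x,y}$ is a submersion at the corresponding point.
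\end{proof}

\subsection{Compactness}\label{compact}
Passing to a submersive iterate is a standard device for averaging operators (see \cite{CNSW}), and a cutoff is also used in \cite{P}. Here the cutoff requires no information about the critical points, because $Y$ is compact and Corollary \ref{subm} holds at each of its points.

\begin{proposition}\label{cpt}
The operator $H_x$ is compact and depends continuously on $x$ in the operator norm.
\end{proposition}

\begin{proof}
Fix an odd $n>m$. Since $H_x$ is self-adjoint, it is obtained from $H_x^n$ by applying the continuous function $r\mapsto r^{1/n}$, which vanishes at $0$. So it suffices to prove both claims for
$$
H_x^n=\int_{F^n}U_{\bs,x}\,d\mu_x(\bs),\qquad U_{\bs,x}:=U_{s_1,x}\cdots U_{s_n,x},\quad \mu_x:=\nu_x^{\otimes n}.
$$

Fix $x_0$ and $\varepsilon>0$. Let $\Omega\subset(F\setminus\{0,1,x_0\})^n\times Y$ be the open set of $(\bs,y)$ such that $\Gamma_{x_0,y}$ is a submersion at $\bs$. Choose continuous functions $\theta_j\ge0$, compactly supported in $\Omega$, which increase to $1$ on $\Omega$. By Corollary \ref{subm}, the continuous functions $\int(1-\theta_j(\bs,y))\,d\mu_{x_0}(\bs)$ decrease to $0$ at every $y\in Y$. By Dini's theorem, they do so uniformly. So for some $\theta=\theta_j$ and all $x$ near $x_0$,
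$$
\int_{F^n}(1-\theta(\bs,y))\,d\mu_x(\bs)\le\varepsilon\qquad\text{for all }y\in Y.
$$
Put $(C_x\psi)(y):=\int\theta(\bs,y)(U_{\bs,x}\psi)(y)\,d\mu_x(\bs)$. By the Cauchy--Schwarz inequality,
$$
|(H_x^n\psi-C_x\psi)(y)|^2\le\varepsilon\int_{F^n}|(U_{\bs,x}\psi)(y)|^2d\mu_x(\bs).
$$
Integrating over $Y$ and using unitarity, we get
\begin{equation}\label{error}
\norm{H_x^n-C_x}^2\le\varepsilon\,\nu_x(F)^n .
\end{equation}

For $x$ near $x_0$, the operator $C_x$ has a kernel which is continuous in $x$ and $(y,z)\in Y\times Y$. Indeed, after a finite partition of unity we may assume that, near the support of $\theta$, the point $z=\Gamma_{x,y}(\bs)$ and $n-m+1$ of the variables $s_i$ serve as coordinates in place of $\bs$. We pass to these coordinates and integrate out those $s_i$. The integrand is continuous and compactly supported, which gives the claim.

Thus $C_x$ is Hilbert--Schmidt and norm-continuous at $x_0$. Since $\varepsilon$ is arbitrary, \eqref{error} shows that $H_{x_0}^n$ is compact and that $H_x^n$ is norm-continuous at $x_0$.
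\end{proof}

\subsection{Positivity and the leading eigenvalue}\label{leading}

\begin{proposition}\label{pos}
(i) If $\psi\in\HH$ is nonnegative and nonzero, then $H_x^{2m}\psi>0$ almost everywhere.

(ii) The largest eigenvalue of $H_x^{2m}$ is simple. Its eigenspace is spanned by a function $\psi_0>0$ which does not depend on $x$ and is an eigenfunction of all Hecke operators.
\end{proposition}

\begin{proof}
(i) Iterating \eqref{hecke}, we see that $(H_x^m\eta)(y)$ is the integral of $\eta(\Phi_y(\bs))$, which does not depend on $s_m$, against a positive density in $s_0,\dots,s_{m-1}$. So Lemma \ref{key} and homogeneity imply that
\begin{equation}\label{spread}
\text{if $\eta\ge0$ is not almost everywhere zero on $W$, then $H_x^m\eta>0$.}
\end{equation}
Choose $\eta\in\HH$ which is positive almost everywhere on $\bigcup_{\lambda,c}(\lambda W+c)$ and zero elsewhere. Then $(H_x^m\psi,\eta)=(\psi,H_x^m\eta)>0$. So $H_x^m\psi$ is not almost everywhere zero on $W$, and \eqref{spread} applies to it.

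(ii) This is the usual Perron--Frobenius argument (cf. \cite{RS}, Section XIII.12). The largest eigenvalue of $S:=H_x^{2m}$ is $\norm S$, and its eigenspace is spanned by real functions. Let $\psi=\psi_+-\psi_-$ be a nonzero real element of it, split into positive and negative parts. Then
$$
(S\psi,\psi)=\norm S\norm\psi^2\ge(S|\psi|,|\psi|)=(S\psi,\psi)+4(S\psi_+,\psi_-).
$$
By (i), one of $\psi_\pm$ vanishes and the other is strictly positive. No two such functions are orthogonal, so the eigenspace is a line $\C\psi_0$ with $\psi_0>0$. By commutativity, every Hecke operator preserves this line. Two values of $x$ give joint eigenfunctions which are not orthogonal. They therefore have the same eigenvalues, and so span the same line.
\end{proof}

\subsection{Asymptotics as $x\to\infty$}\label{asympt}
As in \cite{EFK3}, Subsection 3.8, the asymptotics come from the concentration of the measure $\nu_x$.

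\begin{proposition}\label{asy}
For every $\psi\in\HH$ we have $H_x\psi/(\norm x^{1/2}\log\norm x)\to\psi$ as $x\to\infty$.
\end{proposition}

\begin{proof}
In terms of $p:=1/s$ and $q:=s/x$,
$$
(g_{s,x}y)_i=\frac{(y_i-t_iq)(1-p)}{(1-py_i)(1-q)},\qquad
\frac{H_x\psi}{\norm{x-1}^{1/2}}=\int_F\frac{U_{s,x}\psi}{\norm{(1-p)(1-q)}^{1/2}}\,\frac{ds}{\norm s}.
$$
Fix a small $\varepsilon>0$ and let $\norm x>\varepsilon^{-2}$. If $\norm p\ge\varepsilon$, then $\norm q<\varepsilon$, as $pq=1/x$. Since $\int_{\norm p\ge\varepsilon}\norm{1-p}^{-1/2}dp/\norm p<\infty$, the contribution of this region is bounded independently of $x$. The same holds for the region $\norm q\ge\varepsilon$.

The remaining region $\norm p,\norm q<\varepsilon$ has volume $\log\norm x+O_\varepsilon(1)$ with respect to $ds/\norm s$. On it, $g_{s,x}\to1$ uniformly as $\varepsilon\to0$, so the integrand tends to $\psi$ in $\HH$ uniformly. Now divide by $\log\norm x$, let $x\to\infty$, and then let $\varepsilon\to0$.
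\end{proof}

\subsection{The spectral theorem}\label{spectral}
We now obtain \cite{EFK3}, Theorem 3.17.

\begin{theorem}\label{main}
The $H_x$ form a norm-continuous family of commuting compact self-adjoint operators on $\HH$, and the following hold.

(i) $\HH$ is the orthogonal sum of joint eigenspaces $\HH_k$, $k\ge0$. On $\HH_k$ the operator $H_x$ acts by a continuous real function $\beta_k(x)$.

(ii) $\beta_k(x)\sim\norm x^{1/2}\log\norm x$ as $x\to\infty$, and $\dim\HH_k<\infty$.

(iii) One eigenspace, $\HH_0$, is spanned by a positive function. For every $x$ we have $\beta_0(x)=\norm{H_x}$, and $|\beta_k(x)|<\beta_0(x)$ for all $k>0$.
\end{theorem}

\begin{proof}
The first sentence is Propositions \ref{bdd} and \ref{cpt}. It implies (i), because commuting compact self-adjoint operators are simultaneously diagonalizable. Proposition \ref{asy} gives the asymptotics in (ii). In particular $\beta_k(x)\ne0$ for some $x$, so $\HH_k$ is finite dimensional. Part (iii) follows from Proposition \ref{pos}(ii), since $H_x\psi_0\ge0$ and $\norm{H_x^{2m}}=\norm{H_x}^{2m}$.
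\end{proof}

\section{An application: the complex case}\label{complex}

\subsection{Real opers}
Let $F=\C$, so that $\norm x=|x|^2$, and let $A(t):=\prod_{i=0}^m(t-t_i)$. By an {\bf oper} we mean an operator
$$
D_B=\partial_xA(x)\partial_x+B(x),
$$
where $B$ is a polynomial of degree $m-1$ with leading coefficient $m^2/4$. The operators $A^{-1/2}D_BA^{-1/2}$ are exactly the $SL_2$-opers of \cite{EFK3}, Corollary 4.14. We call $D_B$ {\bf real} if the monodromy of this $SL_2$-oper is conjugate into $SL_2(\mathbb R)\cong SU(1,1)$. The following lemma is well known.

\begin{lemma}\label{real}
The oper $D_B$ is real if and only if $D_Bb=0$ has a nonzero real-valued solution on $\C\setminus\{t_0,\dots,t_m\}$. Such a solution is unique up to scaling. The functions $b$ and $(x-t_i)\partial_xb$ are $O(\log|x-t_i|)$ near $t_i$, and $b$ and $x\partial_xb$ are $O(|x|^{-m}\log|x|)$ near $\infty$.
\end{lemma}

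\begin{proof}
A real-valued solution also satisfies the conjugate equation. So it is the same thing as a monodromy invariant Hermitian combination of holomorphic solutions. The exponents of $D_B$ are $0,0$ at $t_i$ and $\frac m2,\frac m2$ at $\infty$. Near $\infty$ there is a basis $f_1\sim x^{-m/2}$, $f_2=f_1\cdot(\log x+O(1/x))$, and invariance under the local monodromy forces
$$
b=\alpha(f_1\overline{f_2}+f_2\overline{f_1})+\gamma|f_1|^2,\qquad\alpha,\gamma\in\mathbb R .
$$
This formula and its analogs at the $t_i$ give the bounds.

Suppose $\alpha=0\ne\gamma$. Then every branch of $f_1$ is an eigenvector of the monodromy at every $t_i$, and so is holomorphic there. Thus $f_1$ is entire and vanishes at $\infty$, which is impossible. Hence $b$ is determined by $\alpha$, and every nonzero invariant Hermitian form has signature $(1,1)$.
\end{proof}

\subsection{The spectrum}
The coordinates $x_j$ used below are Sklyanin's separated variables (\cite{Sk}; see also \cite{Fr}). The symmetry argument in Step 1 is taken from \cite{AT}. Steps 2 and 3 adapt the classical separation and orthogonality of Lam\'e products.

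\begin{theorem}\label{cx}
For $F=\C$ all $\HH_k$ are one-dimensional. Each function $\beta_k/|A|$ is annihilated by a unique oper $D_{B_k}$, and $k\mapsto D_{B_k}$ is a bijection onto the set of real opers.
\end{theorem}

\begin{proof}
Identify a covector $\kappa$ on $\C^{m+1}$ with the polynomial $Q$ of degree $\le m$ such that $Q(t)/A(t)=\sum_i\kappa_i/(t-t_i)$. The dual of $V:=\C^{m+1}/\C(1,\dots,1)$ then consists of the polynomials $P$ of degree $<m$, and $\kappa\mapsto a\kappa$ becomes $P\mapsto(t-x)P$.

Elements of $\HH$ are distributions on $V$, homogeneous of degree $-\frac12\dim_{\mathbb R}V$. In this degree the Fourier transform multiplies each spherical harmonic by a power of $\sqrt{-1}$ (\cite{SW}, Chapter IV, Theorem 4.1). So, up to a constant, $\psi\mapsto\widehat\psi$ is a unitary map onto the analogous space $\widehat\HH$ of functions on $V^*$.

{\bf Step 1. Multiplicity one.}
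Let $0\ne\psi\in\HH_k$, $b:=\beta_k/|A|$ and $\phi(u):=\psi(1/u)/|u_0\cdots u_m|^2$. By \eqref{hecke}, for a Schwartz function $h$ on $V$,
\begin{equation}\label{slice}
\int_{\C^{m+1}}\phi(u)h(au)\,du=b(x)\int_V\psi h .
\end{equation}
The integral of $|\phi(u)h(au)|$ equals $|A(x)|^{-1}\int_V(H_x|\psi|)|h|$, which is finite and locally bounded in $x$. In particular, $\phi$ is locally integrable. Being homogeneous, it is tempered.

In \eqref{slice}, take $h$ to be the Fourier transform of a test function, and approximate $\phi$ by the functions $\phi\, e^{-\varepsilon|u|^2}$, whose Fourier transforms are continuous. By dominated convergence,
$$
\widehat\phi((t-x)P)=b(x)\widehat\psi(P)
$$
as distributions on the set $A(x)P(x)\ne0$, where $(x,P)\mapsto(t-x)P$ is a local isomorphism. Write $Q=c\prod_{j=1}^m(t-x_j)$, with distinct $x_j\notin\{t_0,\dots,t_m\}$. For each $j$, we have shown that $\widehat\phi(Q)$ is $b(x_j)$ times a function independent of $x_j$. With homogeneity, this gives, after rescaling $\psi$,
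\begin{equation}\label{product}
\widehat\phi(Q)=|c|^{-m}\prod_{j=1}^mb(x_j),\qquad
\widehat\psi\Big(c\prod_{j=1}^{m-1}(t-x_j)\Big)=|c|^{-m}\prod_{j=1}^{m-1}b(x_j).
\end{equation}
Hence $\dim\HH_k=1$.

{\bf Step 2. The oper.}
Since $\psi$ is translation invariant, the half-density $\phi$ is invariant under $u\mapsto u/(1+su)$. So $\sum_iu_i\partial_{u_i}u_i\,\phi=0$ as a distribution, and therefore $\sum_i\partial_{\kappa_i}\kappa_i\partial_{\kappa_i}\widehat\phi=0$. The last operator is ${\rm div}\circ{\rm grad}$ for the holomorphic metric $\sum_id\kappa_i^2/\kappa_i$ and the volume form $d\kappa$.

We have $d\kappa_i/\kappa_i=dc/c+\sum_jdx_j/(x_j-t_i)$, while $\sum_i\kappa_i=c$ and $\sum_i\kappa_i/(x_j-t_i)=0$. It follows that
$$
\sum_i\frac{d\kappa_i^2}{\kappa_i}=\frac{dc^2}c-\sum_j\frac{Q'(x_j)}{A(x_j)}dx_j^2,\qquad
d\kappa={\rm const}\cdot c^m\prod_{j<l}(x_j-x_l)\,dc\,dx_1\cdots dx_m .
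$$
So the operator is $c^{-m}\partial_cc^{m+1}\partial_c-\sum_jQ'(x_j)^{-1}\partial_{x_j}A(x_j)\partial_{x_j}$, and \eqref{product} yields
$$
\Big(\frac{m^2}4+\sum_{j=1}^m\frac1{\prod_{l\ne j}(x_j-x_l)}\,\partial_{x_j}A(x_j)\partial_{x_j}\Big)\,b(x_1)\cdots b(x_m)=0 .
$$
Multiply by $\prod_{l\ge2}(x_1-x_l)$. Then pair with a test function of $x_2,\dots,x_m$, supported in a product of small disjoint discs, whose pairing with $b(x_2)\cdots b(x_m)$ is $1$. The result is an equation $D_Bb=0$ outside these discs, where $D_B$ is an oper. The polynomial $B=B_k$ is determined by $b$, since $b\ne0$ near $\infty$. So, moving the discs, we get the equation at all $x\ne t_i$.

By Lemma \ref{real}, $D_{B_k}$ is real and determines $\beta_k$ up to a scalar. This scalar is fixed by Theorem \ref{main}(ii). Thus $k\mapsto D_{B_k}$ is injective.

{\bf Step 3. Every real oper occurs.}
For a real oper $D_B$ with solution $b$, let $\Theta_B$ be the function on $V^*$ given by the second product in \eqref{product}. We compute inner products on the slice $c=1$, where the measure is proportional to $\prod_{j<l}|x_j-x_l|^2$. Expanding the Vandermonde determinant and its conjugate gives
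$$
(\Theta_B,\Theta_{\tilde B})={\rm const}\cdot\det\Big(\int_\C b\,\tilde b\;x^r\overline x^{\,l}\,d^2x\Big)_{0\le r,l\le m-2}.
$$
The integrals converge absolutely by Lemma \ref{real}, so $0\ne\Theta_B\in\widehat\HH$. We also have
$$
(\tilde B-B)\,b\,\tilde b\;\overline x^{\,l}=\partial_x\big(\overline x^{\,l}A\,(\tilde b\,\partial_xb-b\,\partial_x\tilde b)\big).
$$
The function being differentiated is $O(\log^2|x-t_i|)$ near $t_i$ and $O(|x|^{-2}\log^2|x|)$ near $\infty$. So by Stokes' theorem the left side has integral $0$. If $\tilde B\ne B$, then $\tilde B-B$ is a nonzero polynomial of degree $\le m-2$, and we obtain a linear relation among the rows of the matrix. Thus $\Theta_B\perp\Theta_{\tilde B}$.

By Theorem \ref{main}(i) and \eqref{product}, the functions $\Theta_{B_k}$ span a dense subspace of $\widehat\HH$. So $\Theta_B$ cannot be orthogonal to all of them, and $B=B_k$ for some $k$.
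\end{proof}

\begin{thebibliography}{CNSW}

\bibitem[AT]{AT} F. Ambrosino and J. Teschner, {\em Analytic Langlands correspondence from SoV}, arXiv:2510.06991.

\bibitem[CNSW]{CNSW} M. Christ, A. Nagel, E. M. Stein, and S. Wainger, {\em Singular and maximal Radon transforms: analysis and geometry}, Ann. of Math. {\bf 150} (1999) 489--577.

\bibitem[EFK1]{EFK1} P. Etingof, E. Frenkel, and D. Kazhdan, {\em An analytic version of the Langlands correspondence for complex curves}, Proc. Symp. Pure Math. {\bf 103.2}, AMS, 2021, 137--202.

\bibitem[EFK2]{EFK2} P. Etingof, E. Frenkel, and D. Kazhdan, {\em Hecke operators and analytic Langlands correspondence for curves over local fields}, Duke Math. J. {\bf 172} (2023) 2015--2071.

\bibitem[EFK3]{EFK3} P. Etingof, E. Frenkel, and D. Kazhdan, {\em Analytic Langlands correspondence for $PGL_2$ on $\PP^1$ with parabolic structures over local fields}, Geom. Funct. Anal. {\bf 32} (2022) 725--831 (arXiv:2106.05243).

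\bibitem[Fr]{Fr} E. Frenkel, {\em Affine algebras, Langlands duality and Bethe ansatz}, Proc. Int. Congress of Math. Phys. (Paris, 1994), International Press, 1995, 606--642.

\bibitem[KW]{KW} D. Klyuev and A. Wang, {\em On the analytic Langlands correspondence for $PGL_2$ in genus $0$ with wild ramification}, arXiv:2312.01030.

\bibitem[P]{P} A. Polishchuk, {\em Compactness of Hecke operators for $PGL_2$-bundles over local fields}, arXiv:2612.36478.

\bibitem[RS]{RS} M. Reed and B. Simon, Methods of modern mathematical physics IV: Analysis of operators, Academic Press, 1978.

\bibitem[Sk]{Sk} E. K. Sklyanin, {\em Separation of variables in the Gaudin model}, J. Sov. Math. {\bf 47} (1989) 2473--2488.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, Introduction to Fourier analysis on Euclidean spaces, Princeton University Press, 1971.

\bibitem[Th]{Th} T. N. Thiele, Interpolationsrechnung, Teubner, 1909.

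\end{thebibliography}
\end{document}
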